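\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\def\mod{\mathop{\rm mod}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\sect}[1]{\par\vspace{0.5cm}\centerline{\large\bf #1}\nopagebreak\vspace{0.2cm}}
\newenvironment{stm}[1]{\par\vspace{0.2cm}{\bf #1}\ \itshape}{\par\vspace{0.2cm}}
\newenvironment{dfn}[1]{\par\vspace{0.2cm}{\bf #1}\ }{\par\vspace{0.2cm}}
\newenvironment{pf}{\par{\it Proof.}\ }{\hfill$\square$\par\vspace{0.2cm}}

\title{\Large\bf Algebras Admitting Maximal Orthogonal Modules\\
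and Periods of Repetitive Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt
\maketitle

\begin{abstract}
For each $n\geq 1$, we give a bijection between the basic Artinian algebras
$\Lambda$ of global dimension $n$ without semisimple blocks that admit a
maximal $(n-1)$-orthogonal module, and the basic Artinian algebras $B$ such
that $\Omega^{n+2}$ permutes the simple modules over the trivial extension of
$B$. The maximal orthogonal subcategory is trivial if and only if
$\gldim B\leq n$, and then $\Lambda$ has dominant dimension $n-\gldim B$.
The classification of Huang and Zhang is the case where $B$ is semisimple.
We also show that an algebra of dominant dimension at least $n-1$ $(n\geq2)$
with a trivial maximal $(n-1)$-orthogonal subcategory has global dimension at
most $n$. Over an algebraically closed field we list all such algebras in
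terms of Dynkin quivers. The bound $n-1$ is optimal for every $n\geq 2$.
\end{abstract}

\sect{1. Introduction}

Maximal $(n-1)$-orthogonal subcategories, also called $n$-cluster tilting
subcategories, are the setting of Iyama's higher Auslander-Reiten theory
([Iy1], [Iy2]). Such a subcategory of $\mod\Lambda$ contains all projective
and all injective modules, and it is called trivial if it equals
$\add(\Lambda\oplus\D\Lambda)$. Huang and Zhang [HuZ1] considered algebras
$\Lambda$ satisfying three conditions, where $n\geq2$:

(a) $\gldim\Lambda=n$;

(b) $\domdim\Lambda\geq n$;

(c) $\add(\Lambda\oplus\D\Lambda)$ is maximal $(n-1)$-orthogonal.

\noindent They proved that these are Nakayama algebras, and that over an
algebraically closed field the only basic connected one is the linearly
oriented quiver $A_{n+1}$ with radical square zero. In [HuZ2] they showed
that, for $n=2$, conditions (a), (c) and $\domdim\Lambda\geq1$ force
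$\Lambda$ to be tilted. Iyama [Iy3] determined the algebras satisfying (a) and
(b) that have any maximal $(n-1)$-orthogonal module, and Vaso [V1] did so for
the Nakayama algebras satisfying (a).

For a finite-dimensional algebra $\Lambda$ satisfying (a) and having a maximal
$(n-1)$-orthogonal module, let $B$ be the stable endomorphism algebra of this
module. Iyama and Oppermann [IyO, Section 4] found the repetitive category
$\hB$ inside the derived category of $\Lambda$, and Chan, Darp\"o, Iyama and
Marczinzik [CDIM] proved that $B$ is twisted fractionally Calabi-Yau and that
its trivial extension $T(B)$ is twisted periodic. The work closest to ours is
that of Chan, Iyama and Marczinzik [CIM, Theorem 1.4 and Section 3]. They
proved that every twisted fractionally Calabi-Yau algebra $B$ of finite global
dimension arises in this way for \emph{some} $n$, with $\Lambda$ a replicated
algebra of $B$ satisfying (c). Here we determine \emph{all} the integers $n$
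and \emph{all} the algebras $\Lambda$ belonging to a given $B$. This removes
from the theorem of Huang and Zhang both condition (b) and the triviality in
(c). We then find the exact bound on the dominant dimension under which (a)
can be removed.

In Sections 2 and 3, we prepare some facts on repetitive categories and on
maximal orthogonal modules. All algebras are basic and Artinian. We call
$m\geq1$ a \emph{period} of $B$ if $\Omega^m$ sends simple $T(B)$-modules to
simple modules.

In Section 4, we attach to an algebra $B$ with period $n+2$ an explicit finite
convex part $\Lambda_n(B)$ of $\hB$, and prove the following
(Theorems 4.4 and 4.5).

\begin{stm}{Theorem A}
Let $n\geq1$. Then $B\mapsto\Lambda_n(B)$ is a bijection from the isomorphism
classes of algebras having $n+2$ as a period to the isomorphism classes of
algebras of global dimension at most $n$ without semisimple blocks that admit
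a maximal $(n-1)$-orthogonal module. The algebra $\Lambda_n(B)$ satisfies
{\rm (c)} if and only if $\gldim B\leq n$, and in this case
$$\domdim\Lambda_n(B)=n-\gldim B.$$
\end{stm}

The algebras of [HuZ1] correspond to semisimple $B$. The replicated algebras
of [CIM] are those $\Lambda_n(B)$ which consist of whole copies of $B$.

In Section 5, we make no assumption on the global dimension and obtain an
explicit list (Theorems 5.2 and 5.6).

\begin{stm}{Theorem B}
Let $n\geq2$ and let $\Lambda$ be connected and not semisimple. Then $\Lambda$
satisfies {\rm (c)} and $\domdim\Lambda\geq n-1$ if and only if
$\Lambda\cong\Lambda_n(B)$ for a connected hereditary algebra $B$ with period
$n+2$. Over an algebraically closed field $K$, these $B$ are the path algebras
$KQ$ of the Dynkin quivers $Q$ such that $\pi(Q)$ divides $n+2$. Here
$\pi(Q)\in\{2,\,h-1,\,2h-2\}$ is given in Proposition 5.5, and $h$ is the
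Coxeter number.
\end{stm}

In Section 6, we construct for every $n\geq2$ an algebra satisfying (c) with
dominant dimension $n-2$ and global dimension $n+1$. So neither the bound on
the global dimension in Theorem A nor that on the dominant dimension in
Theorem B can be relaxed. We do not classify the algebras satisfying (c)
beyond these two bounds.

\sect{2. The properties of repetitive categories}

In this section, we fix the notation and study the syzygies of simple modules
over a repetitive category.

An algebra is a non-zero basic Artinian algebra over a commutative Artinian
ring $R$, modules are finitely generated left modules, and $\D$ is the usual
duality. We write $P_j(X)$ and $I^j(X)$ for the terms of the minimal projective
and injective resolutions of $X$. The dominant dimension $\domdim\Lambda$ is
the least $j$ such that $I^j(\Lambda)$ is not projective. By [Mu], it is also
the least $j$ such that $P_j(\D\Lambda)$ is not injective.

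Let $B$ be an algebra with indecomposable projective modules $P_1,\dots,P_r$,
and let $S_a$ be the top of $P_a$. The \emph{repetitive category} $\hB$
(see [H]) has the set of objects $V=\{1,\dots,r\}\times\Z$ and
$$\hB((a,i),(b,j))=\begin{cases}
\Hom_B(P_a,P_b)&\text{if }j=i,\\
\D\Hom_B(P_b,P_a)&\text{if }j=i+1,\\
0&\text{otherwise,}\end{cases}$$
with the natural composition. Put $\lev(a,i)=i$, the \emph{level} of $(a,i)$,
and $\nu(a,i)=(a,i+1)$. The subsets $V_i$, $V_{\leq i}$, $V_{<i}$ of $V$ are
defined by the corresponding conditions on the level.

A $\hB$-module is a contravariant $R$-linear functor of finite length. For
$x\in V$ we have the projective module $P(x)=\hB(-,x)$, its top $S(x)$, and
the injective module $I(x)=\D\hB(x,-)$. By definition,
$$I(x)\cong P(\nu x),$$
and $P(x)$ is supported in the levels $\lev x$ and $\lev x-1$. Thus $\mod\hB$
is a Frobenius category without simple projective modules, and $\Omega$ is an
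autoequivalence of its stable category.

For a finite set $W\subseteq V$, put
$\hB_W=\End(\bigoplus_{x\in W}P(x))^{op}$. Its modules are the contravariant
functors on the full subcategory $W$; for instance, $\hB_{V_0}=B$. The
restriction $X\mapsto X|_W$ is exact. For $x\in W$, it takes $P(x)$, $I(x)$ and
$S(x)$ to the projective, injective and simple $\hB_W$-modules at $x$.

We call $L\subseteq V$ a \emph{lower set} if $P(x)$ is supported in $L$ for all
$x\in L$. Looking at the radical layers of $P(x)$, one sees that this holds if
and only if $x\in L$ and $\Ext^1(S(x),S(y))\neq0$ imply $y\in L$. Each
$V_{\leq i}$ is a lower set.

\begin{stm}{Lemma 2.1}
Let $L$ and $L'$ be lower sets such that $W=L\setminus L'$ is finite, and let
$x\in W$. Every summand $P(y)$ of a term $P_j(S(x))$ has $y\in L$, and those
with $y\in L'$ restrict to zero on $W$. The complex $P_\bullet(S(x))|_W$ is a
minimal projective resolution of $S(x)$ over $\hB_W$. In particular,
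$\Ext^j_{\hB_W}(S(x),S(y))\cong\Ext^j_{\hB}(S(x),S(y))$ for all $y\in W$ and
$j\geq0$.
\end{stm}

\begin{pf}
The modules supported in a lower set are closed under projective covers and
submodules. This gives the first assertion, so the restricted complex is a
projective resolution. Its differentials remain radical maps.
\end{pf}

\begin{dfn}{Definition 2.2}
A positive integer $m$ is a \emph{period} of $B$ if $\Omega^mS(x)$ is simple
for all $x\in V$.
\end{dfn}

The $\hB$-modules are the graded modules over $T(B)=B\ltimes\D B$, and
forgetting the grading preserves simple modules and projective covers. So this
definition agrees with the one in the introduction. Over an algebraically
closed field, it says that $T(B)$ is twisted $m$-periodic ([GSS]).

Let $G(B)$ be the set of all $m\in\Z$ such that $\Omega^mS(x)$ is simple for
all $x$. For $m\in G(B)$, define $\psi_m:V\to V$ by
$\Omega^mS(x)\cong S(\psi_mx)$.

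\begin{stm}{Lemma 2.3}
(1) Each $\psi_m$ is a bijection commuting with $\nu$. The set $G(B)$ is a
subgroup of $\Z$, and $\psi_{m+m'}=\psi_m\psi_{m'}$.

(2) $\Ext^j(S(x),S(y))\cong\Ext^j(S(\psi_mx),S(\psi_my))$ for $j\geq1$, and
$\psi_m$ takes lower sets to lower sets.

(3) If $m$ is a period, then $P_{m-1}(S(x))\cong P(\nu\psi_mx)$, and
$$\lev\psi_mx<\lev y\leq\lev x$$
for every summand $P(y)$ of $P_j(S(x))$ with $0\leq j\leq m-1$.
\end{stm}

\begin{pf}
Since $\Omega^m$ is a stable autoequivalence commuting with the shift of
levels, $\psi_m$ is injective, commutes with $\nu$ and preserves the groups
$\Ext^j$ for $j\geq1$. As $\nu$ has finitely many orbits, $\psi_m$ is
bijective. Now (1) and (2) follow.

(3) No syzygy of $S(x)$ has a non-zero projective summand. Hence
$$0\to S(\psi_mx)\to P_{m-1}(S(x))\to\cdots\to P_0(S(x))$$
is the beginning of a minimal injective resolution, and its first term is
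$I(\psi_mx)\cong P(\nu\psi_mx)$. The modules supported in the levels $\geq i$
are closed under injective envelopes and factor modules. So each summand
$P(y)\cong I(\nu^{-1}y)$ occurring here has $\lev\nu^{-1}y\geq\lev\psi_mx$.
The other inequality holds because $V_{\leq\lev x}$ is a lower set.
\end{pf}

\sect{3. Maximal orthogonal modules and the Serre functor}

In this section, we recall two results of Iyama and describe how the Serre
functor acts on a maximal orthogonal module. Let $n\geq1$. For
$M\in\mod\Lambda$, let ${}^{\bot_{n-1}}M$ (resp. $M^{\bot_{n-1}}$) consist of
the modules $X$ with $\Ext^j_\Lambda(X,M)=0$ (resp. $\Ext^j_\Lambda(M,X)=0$)
for $1\leq j\leq n-1$.

\begin{dfn}{Definition 3.1}
([Iy1], [Iy3]) A module $M$, or the subcategory $\add M$, is \emph{maximal
$(n-1)$-orthogonal} if $\add M={}^{\bot_{n-1}}M=M^{\bot_{n-1}}$. (For $n=1$
this means $\add M=\mod\Lambda$.) It is \emph{trivial} if
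$\add M=\add(\Lambda\oplus\D\Lambda)$. An algebra $\Gamma$ is an
\emph{$n$-Auslander algebra} if $\gldim\Gamma\leq n+1\leq\domdim\Gamma$.
\end{dfn}

The next two lemmas are from [Iy1] and [Iy2], respectively; see [JK] and [IyJ]
for versions covering all Artinian algebras. Put $\tau_n=\tau\Omega^{n-1}$.

\begin{stm}{Lemma 3.2}
Let $M$ be maximal $(n-1)$-orthogonal. Then $\tau_n$ is a bijection from the
non-projective to the non-injective indecomposable modules in $\add M$. For each
non-projective indecomposable $Y\in\add M$ there is an exact sequence
$$0\to\tau_nY\to C_n\to\cdots\to C_1\to Y\to0$$
in $\add M$ such that, for all $X\in\add M$, the following are exact:
$$0\to\Hom(X,\tau_nY)\to\Hom(X,C_n)\to\cdots\to\Hom(X,C_1)\to\rad(X,Y)\to0,$$
$$0\to\Hom(Y,X)\to\Hom(C_1,X)\to\cdots\to\Hom(C_n,X)\to\rad(\tau_nY,X)\to0.$$
\end{stm}

\begin{stm}{Lemma 3.3}
Let $\Gamma$ be an $n$-Auslander algebra and $e$ an idempotent such that
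$\add\D(e\Gamma)$ is the category of projective-injective $\Gamma$-modules.
Then $e\Gamma$ is a maximal $(n-1)$-orthogonal $e\Gamma e$-module, and
$X\mapsto eX$ is fully faithful on projective $\Gamma$-modules.
\end{stm}

For the rest of this section, assume that $\gldim\Lambda\leq n$, that $\Lambda$
has no semisimple block, and that $M$ is a basic maximal $(n-1)$-orthogonal
module. The category $D^b(\mod\Lambda)$ has the Serre functor
$\Se=\D\,{\bf R}\!\Hom_\Lambda(-,\Lambda)$, with inverse
${\bf R}\!\Hom_\Lambda(\D\Lambda,-)$. Let $\U$ be the full subcategory with the
objects $X[ni]$, where $X$ is an indecomposable summand of $M$ and $i\in\Z$.
Put $\deg X[ni]=i$. Each degree contains finitely many objects, and
$$\Hom(U,U')=0\quad\text{unless}\quad\deg U'-\deg U\in\{0,1\}.\eqno{(3.1)}$$
Over a field, the following lemma is essentially in [Iy3] and [IyO]. We include
a proof for Artinian algebras.

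\begin{stm}{Lemma 3.4}
(1) If $X\in\add M$ is indecomposable and not projective, then
$\Hom_\Lambda(X,\Lambda)=0$ and $\Se X\cong(\tau_nX)[n]$. In particular,
$\Ext^n_\Lambda(X,-)\cong\D\Hom_\Lambda(-,\tau_nX)$.

(2) $\Se$ permutes the objects of $\U$. Each orbit is infinite and contains
exactly one non-injective summand $X$ of $M$. For this $X$, we have
$\deg\Se^iX\geq0$ if and only if $i\geq0$.

(3) $M$ is determined by $\Lambda$ and $n$.
\end{stm}

\begin{pf}
(1) With $(-)^*=\Hom_\Lambda(-,\Lambda)$, the sequence
$$0\to X^*\to P_0(X)^*\to\cdots\to P_n(X)^*\to\Ext^n_\Lambda(X,\Lambda)\to0$$
is exact. The image of $P_0(X)^*\to P_1(X)^*$ is an $n$th syzygy, so it is
projective and $X^*$ is a direct summand of $P_0(X)^*$. Since $X$ has no
projective summand, $X^*\subseteq\rad P_0(X)^*$. Thus $X^*=0$, and
$\Se X\cong(\D\Ext^n_\Lambda(X,\Lambda))[n]\cong(\tau_nX)[n]$. The last
assertion is Serre duality.

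(2) The functor $\Se$ takes the projective modules to the injective ones. By
(1) and Lemma 3.2, it permutes the objects of $\U$. It preserves the degree on
the shifts of projective modules and raises it by one elsewhere. So on an
infinite orbit the degree is unbounded in both directions.

If a summand $E$ of $M$ has a finite orbit, then the degree is constant on this
orbit, so $E$ is projective-injective. Let $X$ be a summand with an infinite
orbit. Choosing a large $k$ with $\Se^kE\cong E$, we get from (3.1) that
$\Hom(X,E)\cong\Hom(\Se^kX,E)=0$ and $\Hom(E,X)\cong\Hom(E,\Se^{-k}X)=0$. Hence
the modules $E$ are the indecomposable projective modules of a product of
self-injective blocks. These blocks have finite global dimension, so they are
semisimple. Thus there is no finite orbit. Finally, an object of degree $0$ is
the first one of this degree in its orbit if and only if it is not injective.

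(3) The permutation $\theta=\Se[-n]$ of $\U$ lowers the degree by one on the
shifts of projective modules and preserves it elsewhere. So every
indecomposable projective module $P$ has an infinite $\theta$-orbit, and
$\deg\theta^{-k}P>0$ for large $k$. If a summand $X$ of $M$ had a finite
$\theta$-orbit, then $\Hom(P,X)\cong\Hom(\theta^{-k}P,X)=0$ for all $P$ and a
suitable $k$, which is absurd. So $\theta^kX$ has negative degree for large
$k$, and the orbit of $X$ contains a projective module. Therefore the
indecomposable summands of $M$ are exactly the modules among the objects
$\theta^kP$, $k\in\Z$.
\end{pf}

Let $X_1,\dots,X_r$ be the non-injective indecomposable summands of $M$, and put
$$B_n(\Lambda)=\End_\Lambda(X_1\oplus\cdots\oplus X_r)^{op}.$$
Since $\Hom(\D\Lambda,X_a)\cong\Hom(\Lambda,\Se^{-1}X_a)=0$, this is the
endomorphism algebra of $M$ modulo the injective modules, that is, the stable
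$n$-Auslander algebra of $\Lambda$.

\sect{4. The existence of maximal orthogonal modules}

In this section, we prove Theorem A. Let $n\geq1$.

\begin{dfn}{Definition 4.1}
Let $B$ be an algebra with period $n+2$, and put $\psi=\psi_{n+2}$. By
Lemma 2.3, there are a permutation $\sigma$ and integers $\ell_a\geq1$ with
$\psi(a,i)=(\sigma a,\,i-\ell_a)$. We put
$$Z=\{(a,i)\mid0\leq i\leq\ell_a-1\},\qquad
W=\{(a,i)\mid0\leq i\leq\ell_a-2\},$$
and define $\Lambda_n(B)=\hB_W$.
\end{dfn}

If all $\ell_a$ are equal to some $\ell$, then $\Lambda_n(B)$ is the replicated
algebra $B^{(\ell-2)}$. For that case over a field, the next proposition is in
[CIM, Section 3], and the idea of cutting a higher Auslander algebra out of
$\hB$ comes from there. Working with simple modules allows the $\ell_a$ to
differ, and some of them to be $1$.

\begin{stm}{Proposition 4.2}
Let $B$ have period $n+2$. Put $\Lambda=\Lambda_n(B)$ and $M_z=P(z)|_W$ for
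$z\in Z$.

(1) $\gldim\Lambda\leq n$, and $M=\bigoplus_{z\in Z}M_z$ is a basic maximal
$(n-1)$-orthogonal module with indecomposable summands $M_z$.

(2) $M_z$ is projective if and only if $z\in W$, and injective if and only if
$\lev z\geq1$.

(3) $\Lambda$ has no semisimple block, and $B_n(\Lambda)\cong B$.
\end{stm}

\begin{pf}
By Lemma 2.3, $L=\psi^{-1}(V_{<0})=\{(a,i)\mid i<\ell_a\}$ and $\nu^{-1}L$ are
lower sets. We have
$$Z=L\setminus V_{<0},\qquad
W=\nu^{-1}L\setminus V_{<0}=\{x\in Z\mid\nu x\in Z\},$$
so Lemma 2.1 applies to $\Gamma=\hB_Z$ and to $\Lambda$. If $x\in Z$, then
$P_{n+2}(S(x))=P(\psi x)$ and $\lev\psi x<0$. Thus $\gldim\Gamma\leq n+1$. If
$x\in W$, then $P_{n+1}(S(x))=P(\nu\psi x)$ and $\lev\nu\psi x<0$. Thus
$\gldim\Lambda\leq n$.

Now let $x\in Z\setminus W$, so that $\lev\psi x=-1$. By Lemmas 2.1 and 2.3(3),
every summand $P(y)$ of $P_0(S(x)),\dots,P_{n+1}(S(x))$ has $y\in Z$. For
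$y,z\in Z$, restriction identifies $\Hom(P(y),P(z))$ with
$\Hom_\Gamma(P(y)|_Z,P(z)|_Z)$. Hence, for $z\in Z$ and $0\leq j\leq n$,
$$\Ext^j_\Gamma(S(x),P(z)|_Z)\cong\Ext^j_{\hB}(S(x),P(z))=0.$$
The last group vanishes because $P(z)\cong I(\nu^{-1}z)$ and $\nu x\notin Z$.
Therefore $I^0(\Gamma),\dots,I^n(\Gamma)$ are direct sums of modules $I(x)|_Z$
with $x\in W$. Each of these is projective, being isomorphic to $P(\nu x)|_Z$.
So $\Gamma$ is an $n$-Auslander algebra. Its indecomposable
projective-injective modules all occur in $I^0(\Gamma)$, so they are exactly
the $I(x)|_Z$ with $x\in W$. In particular, $W$ is not empty.

By Lemma 3.3, $M$ is maximal $(n-1)$-orthogonal and
$\Hom_\Lambda(M_y,M_z)\cong\hB(y,z)$ for $y,z\in Z$, compatibly with
composition. This proves (1). The indecomposable projective $\Lambda$-modules
are the $M_x$, and the injective ones are the $I(x)|_W\cong M_{\nu x}$, where
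$x\in W$. Since $\nu W=Z\setminus V_0$, we get (2) and
$B_n(\Lambda)\cong\hB_{V_0}=B$. Finally, every indecomposable projective module
$M_x$ has a non-zero map to $M_{\nu x}\not\cong M_x$, so no block is semisimple.
\end{pf}

We next show that the construction gives every algebra in question. The
identification of $\U$ with $\hB$ and the periodicity used in the proof go back
to [IyO, Section 4]; see also [CDIM].

\begin{stm}{Proposition 4.3}
Let $\Lambda$ be an algebra without semisimple blocks such that
$\gldim\Lambda\leq n$ and $\Lambda$ admits a maximal $(n-1)$-orthogonal module
$M$. Then $n+2$ is a period of $B=B_n(\Lambda)$, and $\Lambda\cong\Lambda_n(B)$.
\end{stm}

\begin{pf}
By Lemma 3.4(2), $(a,i)\mapsto\Se^iX_a$ is a bijection from $V$ to the objects
of $\U$, and by (3.1), $\Hom(X_a,\Se^iX_b)=0$ for $i<0$. Serre duality gives
$$\Hom(X_a,\Se^iX_b)\cong\D\Hom(X_b,\Se^{1-i}X_a),$$
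which is zero for $i\geq2$ and is $\D\Hom(X_b,X_a)$ for $i=1$. As Serre duality
is natural in both variables, the bijection extends to an equivalence
$\hB\simeq\U$ under which $\nu$ corresponds to $\Se$. We identify the two
categories.

Let $Y$ be a non-projective indecomposable summand of $M$. The sequence in
Lemma 3.2 yields a complex of $n+2$ projective $\U$-modules
$$\Hom(-,\tau_nY)\to\Hom(-,C_n)\to\cdots\to\Hom(-,C_1)\to\Hom(-,Y).
\eqno{(4.1)}$$
By (3.1), it vanishes on the objects of degree other than $0$ and $-1$. Let $X$
be an indecomposable summand of $M$. By Lemma 3.2, the only homology of (4.1)
evaluated at $X$ is $\Hom(X,Y)/\rad(X,Y)$, at the right end. The value of (4.1)
at $X[-n]$ is zero if $X$ is projective. Otherwise, by Lemma 3.4(1), it is
$$\D\Hom(\tau_nY,\tau_nX)\to\D\Hom(C_n,\tau_nX)\to\cdots\to\D\Hom(Y,\tau_nX).$$
By Lemma 3.2, the only homology of this complex is at the left end. It is zero
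for $X\not\cong Y$, and for $X=Y$ it is
$\D(\End(\tau_nY)/\rad\End(\tau_nY))$. The latter has the same length over $R$
as $\End(Y)/\rad\End(Y)$, because $\tau_nY\cong\Se Y[-n]$.

Thus (4.1) is exact at its inner terms, its cokernel is $S(Y)$, and its kernel
is $S(Y[-n])$. So $\Omega^{n+2}S(Y)\cong S(Y[-n])$. Every $\Se$-orbit contains
such a $Y$, namely its last object of degree $0$. Hence $n+2$ is a period of
$B$, and $\psi U=U[-n]$ for all $U$.

By Lemma 3.4(2), $\lev U\geq0$ if and only if $\deg U\geq0$. So
$Z=\{U\mid\lev U\geq0>\lev\psi U\}$ is the set of objects of degree $0$, and
$W=\{U\in Z\mid\Se U\in Z\}$ is the set of indecomposable projective
$\Lambda$-modules. Therefore
$\Lambda_n(B)\cong\End_\Lambda(\Lambda)^{op}\cong\Lambda$.
\end{pf}

Together, the two propositions give the first main result.

\begin{stm}{Theorem 4.4}
The maps $B\mapsto\Lambda_n(B)$ and $\Lambda\mapsto B_n(\Lambda)$ are mutually
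inverse bijections between the isomorphism classes of

(1) algebras $B$ having $n+2$ as a period, and

(2) algebras $\Lambda$ without semisimple blocks such that
$\gldim\Lambda\leq n$ and $\Lambda$ admits a maximal $(n-1)$-orthogonal module.
\end{stm}

Both maps commute with finite direct products, so they preserve connectedness.
We now single out the trivial maximal orthogonal subcategories.

\begin{stm}{Theorem 4.5}
Let $B$ have period $n+2$, let $\Lambda=\Lambda_n(B)$, and let $M$ be its basic
maximal $(n-1)$-orthogonal module.

(1) $\gldim B\leq n+1$. The number of indecomposable summands of $M$ that are
neither projective nor injective equals the number of simple $B$-modules of
projective dimension $n+1$.

(2) $\Lambda$ admits a trivial maximal $(n-1)$-orthogonal subcategory if and
only if $\gldim B\leq n$. In this case, $\domdim\Lambda=n-\gldim B$.
\end{stm}

\begin{pf}
(1) By Lemma 2.1, the summands of level $0$ in $P_\bullet(S(a,0))$ give the
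minimal projective resolution of $S_a$ over $B$. The terms in degrees $n+1$ and
$n+2$ of $P_\bullet(S(a,0))$ are $P(\sigma a,1-\ell_a)$ and
$P(\sigma a,-\ell_a)$. So $\pd_BS_a\leq n+1$, with equality if and only if
$\ell_a=1$. By Proposition 4.2(2), $M_z$ is neither projective nor injective if
and only if $z=(a,0)$ with $\ell_a=1$.

(2) The equivalence follows from (1) and Lemma 3.4(3). Assume that
$\gldim B\leq n$, so that $V_0\subseteq W$. The modules $X_a=M_{(a,0)}$ are the
non-injective indecomposable projective $\Lambda$-modules. Hence
$\domdim\Lambda$ is the least $j$ such that
$\Ext^j_\Lambda(\D\Lambda,S(a,0))\neq0$ for some $a$.

By Lemmas 3.2 and 3.4(1), $\Se^{-1}X_a\cong J_a[-n]$ with $J_a$ injective. So
on $\add(\bigoplus X_a)$ the functors $\Ext^j_\Lambda(\D\Lambda,-)$ vanish for
$j\neq n$, while $F=\Ext^n_\Lambda(\D\Lambda,-)$ is fully faithful and takes
injective values. By Lemma 2.1, the minimal projective resolution
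$E_d\to\cdots\to E_0$ of $S(a,0)$ over $\Lambda$ lies in $\add(\bigoplus X_a)$
and has length $d=\pd_BS_a$. Therefore $\Ext^j_\Lambda(\D\Lambda,S(a,0))$ is
the homology of
$$0\to FE_d\to\cdots\to FE_0\to0$$
at $FE_{n-j}$. It is zero for $j<n-d$. It is non-zero for $j=n-d$, since a
radical map from a non-zero injective module is not a monomorphism. Taking the
minimum over $a$ gives the formula.
\end{pf}

Without condition (b), the trivial case is as rich as the general one, in the
following sense.

\begin{stm}{Corollary 4.6}
Every algebra in Theorem 4.4(2) has the form $e\Lambda'e$, where $e$ is an
idempotent, $\gldim\Lambda'\leq2n+2$, and $\Lambda'$ admits a trivial maximal
$(2n+1)$-orthogonal subcategory.
\end{stm}

\begin{pf}
If $n+2$ is a period of $B$, then so is $2n+4$, with the integers
$\ell_a+\ell_{\sigma a}$ in place of $\ell_a$. Take
$\Lambda'=\Lambda_{2n+2}(B)$ and apply Theorem 4.5.
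\end{pf}

\begin{dfn}{Example 4.7}
(1) If $B=F$ is a division algebra, then $\Omega S(x)\cong S(\nu^{-1}x)$. Every
positive integer is a period, and $\Lambda_n(F)$ is the algebra of triangular
$(n+1)\times(n+1)$ matrices over $F$ modulo the square of its radical.

(2) Let $B$ be the path algebra of the linearly oriented quiver $A_r$,
$r\geq2$. Then $\hB$ is the doubly infinite linear quiver modulo the paths of
length $r+1$. The odd syzygies of a simple module have length $r$, and
$\Omega^2$ moves each simple module by $r+1$ vertices. So the periods are the
even numbers. For even $n$, $\Lambda_n(B)$ is the linear quiver with
$n(r+1)/2+1$ vertices modulo the paths of length $r+1$. These algebras appear
in [V1].
\end{dfn}

\sect{5. The case of large dominant dimension}

In this section, $n\geq2$ and nothing is assumed about the global dimension.
We first show that a large dominant dimension brings us back to Section 4.

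\begin{stm}{Proposition 5.1}
If $\domdim\Lambda\geq n-1$ and $\mathscr{C}=\add(\Lambda\oplus\D\Lambda)$ is
maximal $(n-1)$-orthogonal, then $\gldim\Lambda\leq n$.
\end{stm}

\begin{pf}
Let $P$ be a non-injective indecomposable projective module with top $S$. For
$0\leq j\leq n-2$ the module $P_j(\D\Lambda)$ is injective, so
$\Ext^j_\Lambda(\D\Lambda,S)=0$. From $0\to\rad P\to P\to S\to0$ we get
$\rad P\in(\D\Lambda)^{\bot_{n-1}}=\mathscr{C}$. Since $\rad P$ has no non-zero
injective summand, it is a direct sum of non-injective indecomposable projective
modules. No map $\D\Lambda\to P$ is surjective, so induction on the length of
$P$ gives $\Hom_\Lambda(\D\Lambda,P)=0$.

Let $I$ be a non-projective indecomposable injective module. By Lemma 3.2,
$\tau\Omega^{n-1}I$ is such a module $P$. Recall that
$\Hom_\Lambda(\D\Lambda,\tau N)=0$ if and only if $\pd N\leq1$. Thus
$\pd\D\Lambda\leq n$. It follows that
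$\Omega^{-n}X\in(\D\Lambda)^{\bot_{n-1}}=\mathscr{C}$ for every module $X$. A
projective summand of a factor of an injective module is injective. Hence
$\Omega^{-n}X$ is injective.
\end{pf}

Combining this with Theorems 4.4 and 4.5, we obtain the second main result.

\begin{stm}{Theorem 5.2}
For a connected non-semisimple algebra $\Lambda$, the following are equivalent.

(1) $\domdim\Lambda\geq n-1$, and $\Lambda$ admits a trivial maximal
$(n-1)$-orthogonal subcategory.

(2) $\Lambda\cong\Lambda_n(B)$ for a connected hereditary algebra $B$ with
period $n+2$.

\noindent The algebra $B$ is unique up to isomorphism, and
$\domdim\Lambda\geq n$ if and only if $B$ is a division algebra.
\end{stm}

By Example 4.7(1), the classification in [HuZ1] therefore holds for Artinian
algebras and without condition (a).

\begin{stm}{Corollary 5.3}
A connected non-semisimple algebra of dominant dimension at least $n$ admits a
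trivial maximal $(n-1)$-orthogonal subcategory if and only if it is the algebra
of triangular $(n+1)\times(n+1)$ matrices over a division algebra modulo the
square of its radical.
\end{stm}

From now on, $R=K$ is an algebraically closed field. To make Theorem 5.2
explicit, we compute the periods of $B=KQ$ for a connected acyclic quiver $Q$.
Arrows $a\to b$ correspond to $\Ext^1_B(S_a,S_b)$, and we write $a\preceq b$ if
there is a path from $a$ to $b$. We call $Q$ \emph{linear} if it is a linearly
oriented quiver of type $A$. We call $Q$ \emph{special} if it is of type $A$ and
has an odd number $s\geq3$ of maximal paths, whose lengths in their natural
order are $k,1,\dots,1,k$ for some $k\geq1$.

Let $G_0(B)$ be the subgroup of those $m\in G(B)$ for which $\psi_m(V_0)=V_i$
for some $i$.

\begin{stm}{Lemma 5.4}
Let $Q$ be a non-linear Dynkin quiver. If $G(B)\neq G_0(B)$, then $Q$ is special
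and $G_0(B)$ has index $2$ in $G(B)$.
\end{stm}

\begin{pf}
Let $m\in G(B)\setminus G_0(B)$ and write $\psi_m(V_0)=\{(a,t_a)\mid a\in Q_0\}$.
The function $t$ is not constant. The support of $P(a,i)$ consists of the
$(b,i)$ with $a\preceq b$ and the $(b,i-1)$ with $b\preceq a$. Since
$\psi_m(V_{\leq0})=\{(a,i)\mid i\leq t_a\}$ is a lower set, we get
$$t_b-t_a\in\{0,1\}\quad\text{whenever }a\preceq b.$$
By Lemmas 2.1 and 2.3(2), $\hB_{\psi_m(V_0)}$ is hereditary and its quiver $Q'$
is isomorphic to $Q$. Identify the vertex $(a,t_a)$ of $Q'$ with $a$. The
description of the supports shows that the path order of $Q'$ arises from
$\preceq$ by reversing the relations $a\preceq b$ with $t_a\neq t_b$. So $Q$ and
$Q'$ have the same pairs of comparable vertices, and their maximal paths have
the same vertex sets.

Let $p\neq q$ be maximal paths of $Q$ with a common vertex, regarded as
sequences of vertices. Since $Q$ has at most one vertex of valency $3$ and none
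of higher valency, $c=p\cap q$ is a terminal segment of both or an initial
segment of both. Suppose that $p=p'c$ and $q=q'c$; the other case is dual. Then
$p'$ and $q'$ are non-empty, and no $u\in p'$ is comparable with any $v\in q'$.
If $t_u\neq t_v$, then in $Q'$ a vertex of $c$ would lie between $u$ and $v$,
making them comparable. So $t$ is constant on $p'\cup q'$. It is also constant
on $c$. Otherwise $p'$ would lie between two vertices of $c$ in $Q'$, whereas
the intersection of two paths in a tree is connected.

In particular, $t$ is constant on $p$ if and only if it is constant on $q$.
Since $Q$ is connected, $t$ is constant on no maximal path. So in the above
situation $t$ jumps exactly between $p'$ and $c$, and the corresponding paths
of $Q'$ are $cp'$ and $cq'$. As $Q$ is not linear, every maximal path meets
another one, and so $Q$ determines $t$ up to an additive constant. Hence the
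difference of any two elements of $G(B)\setminus G_0(B)$ lies in $G_0(B)$, and
the index is $2$.

Suppose that $Q$ has a vertex $b$ of valency $3$, say with at least two incoming
arrows (the other case is dual). Choose $p=p'c$ and $q=q'c$ with $c$ starting at
$b$. In $Q'$, the last vertex of $c$ has two outgoing arrows. It also has an
incoming arrow if $c\neq\{b\}$, and a third outgoing arrow if $c=\{b\}$. So the
branch vertex of $Q'$ has at most one incoming arrow, contrary to $Q'\cong Q$.

Thus $Q$ is of type $A$, and neighbouring maximal paths share one vertex. If a
maximal path has two neighbours, then $t$ becomes constant on it after deleting
either end, so its length is $1$. The lengths are therefore $k,1,\dots,1,k'$.
Passing to $Q'$ turns the shared sinks into sources and conversely, so
$Q\cong Q'\cong Q^{op}$. This forces $k=k'$ and an odd number of maximal paths.
\end{pf}

For a Dynkin quiver $Q$, let $h$ be the Coxeter number. Let $\omega$ be the
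non-trivial automorphism of the underlying graph in the types $A_r$
$(r\geq2)$, $D_r$ ($r$ odd) and $E_6$, and the identity in the other types. We
call $Q$ \emph{symmetric} if $\omega$ preserves the orientation. We shall use
two known facts about $D^b(\mod B)$ (see [HeI, Section 3]). First,
$\tau^{-h}X\cong X[2]$ for all $X$. Second, $Q$ is symmetric if and only if $h$
is even and $\tau^{-h/2}B\cong B[1]$.

\begin{stm}{Proposition 5.5}
The algebra $B=KQ$ has a period if and only if $Q$ is Dynkin. In this case, its
periods are the positive multiples of
$$\pi(Q)=\begin{cases}
2&\text{if $Q$ is linear with at least two vertices,}\\
h-1&\text{if $Q$ is symmetric or special,}\\
2h-2&\text{otherwise.}\end{cases}$$
\end{stm}

\begin{pf}
By [H], the stable category of $\mod\hB$ is triangle equivalent to
$D^b(\mod B)$, with $S(a,0)$ corresponding to $S_a$. Since $\tau=\Omega^2\nu$
over $\hB$, the module $S(a,i)$ corresponds to $\tau^iS_a[2i]$. So
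$$\Omega^mS(a,0)\cong S(b,-\ell)\quad\Longleftrightarrow\quad
\tau^{-\ell}S_b\cong S_a[2\ell-m].\eqno{(5.1)}$$
Suppose that $B$ has a period $m$. Passing to a multiple, we may assume that
$\psi_m$ preserves each $\nu$-orbit. For a simple projective module $S$, (5.1)
says that $\tau^{-\ell}S$ is a shift of $S$ for some $\ell\geq1$. If $Q$ were not
Dynkin, then $\tau^{-\ell}S$ would be a preprojective module not isomorphic to
$S$. So $Q$ is Dynkin.

Let $Q$ be Dynkin. By (5.1), $m\in G_0(B)$ if and only if
$\tau^{-\ell}[m-2\ell]$ permutes the simple $B$-modules for some $\ell$. A
triangle autoequivalence does this if and only if it preserves $\mod B$, that
is, if and only if it fixes $B$. So the condition reads $\tau^{-\ell}B\cong B[j]$
with $j=2\ell-m$. Iterating $h$ times gives $2\ell=jh$, and so $m=j(h-1)$. By
the two facts above, all even $j$ occur, and the odd $j$ occur exactly when $Q$
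is symmetric. Thus $G_0(B)=(h-1)\Z$ if $Q$ is symmetric, and $G_0(B)=(2h-2)\Z$
otherwise.

By Example 4.7 and Lemma 5.4, only a special quiver $Q$ is left to consider. It
has an even number $r=2k+s-1=h-1$ of vertices, so it is not symmetric. By
Lemma 5.4, it suffices to show that $r$ is a period. The algebra $T(B)$ is a
Brauer tree algebra of multiplicity one; the edges of the tree are the vertices
of $Q$, and its non-leaf vertices are the maximal paths of $Q$ (see [S]). Here
the tree is a line with $s$ vertices and $k$ further edges at each end. Its
rotation by a half turn induces an involution $\rho$ of $T(B)$ which moves some
simple module.

The stable Auslander-Reiten quiver of $T(B)$ is $\Z A_r/\langle\tau^r\rangle$.
As $r$ is even, its automorphism group is cyclic of order $2r$, generated by a
glide reflection with square $\tau$. The only involution in this group is
$\tau^{r/2}=\Omega^r$. Hence $\Omega^rS$ is the twist of $S$ by $\rho$ for every
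simple $T(B)$-module $S$, and so it is simple.
\end{pf}

Theorem 5.2 and Proposition 5.5 yield the following structure theorem.

\begin{stm}{Theorem 5.6}
The map $Q\mapsto\Lambda_n(KQ)$ is a bijection from the isomorphism classes of
Dynkin quivers $Q$ with $\pi(Q)\mid n+2$ to the isomorphism classes of connected
non-semisimple $K$-algebras of dominant dimension at least $n-1$ that admit a
trivial maximal $(n-1)$-orthogonal subcategory.
\end{stm}

For $n=2$, this determines the algebras that were shown to be tilted in [HuZ2],
and removes the assumption on the global dimension made there.

\begin{stm}{Corollary 5.7}
Let $\Lambda$ be a connected non-semisimple $K$-algebra with $I^0(\Lambda)$
projective. Then $\Lambda$ admits a trivial maximal $1$-orthogonal subcategory
if and only if it is given by one of the following:

(1) a linear quiver with at least three vertices, modulo its longest path;

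(2) the quiver
$$\xymatrix@R=0.5cm{1\ar[r]&3\ar[r]\ar[dr]&5\\ 2\ar[ur]\ar[r]&4\ar[r]&6}$$
modulo the path from $1$ to $6$, the path from $2$ to $5$, and the difference of
the two paths from $2$ to $6$.
\end{stm}

\begin{pf}
We have $\pi(Q)\mid4$ if and only if $Q$ is linear or is the quiver
$5\leftarrow3\to6\leftarrow4$. The linear quivers give (1) by Example 4.7. For
the last quiver, computing four syzygies gives $\ell_3=\ell_4=2$ and
$\ell_5=\ell_6=3$. So $W$ consists of $V_0$ and the two objects $1=(5,1)$ and
$2=(6,1)$, which gives (2).
\end{pf}

\sect{6. Algebras of global dimension $n+1$}

In this section, we show that Proposition 5.1 fails for dominant dimension
$n-2$, for every $n\geq2$. For $n=2$, Marczinzik and Vaso [MV] have given an
algebra of infinite global dimension with a trivial maximal $1$-orthogonal
subcategory. Our construction combines Section 5 with a simple form of gluing,
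a method used by Vaso [V2] to produce cluster tilting subcategories.

Let $Q$ be a quiver of type $A_{n+1}$ in which every vertex is a source or a
sink. It is symmetric or special, so $\pi(Q)=n+1$. Put $H=\Lambda_{n-1}(KQ)$.
By Theorems 4.4 and 4.5, $H$ is connected and not semisimple,
$\gldim H\leq n-1$, $\domdim H=n-2$, and $H\oplus\D H$ is maximal
$(n-2)$-orthogonal. The non-injective indecomposable projective $H$-modules are
the projective $KQ$-modules $P_a$, placed in level $0$.

\begin{stm}{Lemma 6.1}
If $I$ is a non-projective indecomposable injective $H$-module, then exactly one
of $I$ and $\tau_{n-1}I$ is simple.
\end{stm}

\begin{pf}
Let $\tau_{n-1}I=P_a$. The module $I$ is simple if and only if it has no
non-zero radical map to an indecomposable injective module. By Lemma 3.4(1),
$\Hom_H(I,H)=0$ and $\tau_{n-1}$ is fully faithful on the non-projective
indecomposable injective modules. So $I$ is simple if and only if $P_a$ has no
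non-zero radical map to any $P_b$, that is, if and only if $a$ is a source of
$Q$. On the other hand, $P_a$ is simple if and only if $a$ is a sink.
\end{pf}

Write $H$ as a bound quiver algebra. For each source $v$ of its quiver add a new
vertex $v^-$ and an arrow $v^-\to v$. For each sink $w$ add a new vertex $w^+$
and an arrow $w\to w^+$. Let $\Lambda$ be the algebra of the enlarged quiver,
bound by the relations of $H$ and by all paths of length two containing a new
arrow.

\begin{stm}{Theorem 6.2}
The algebra $\Lambda$ admits a trivial maximal $(n-1)$-orthogonal subcategory,
$\gldim\Lambda=n+1$ and $\domdim\Lambda=n-2$.
\end{stm}

\begin{pf}
The $\Lambda$-modules $P(v^-)=I(v)$ and $P(w)=I(w^+)$ are projective-injective
of length two. The $H$-module $S(v)$ is injective and $S(w)$ is projective, so
the new relations show that the indecomposable $\Lambda$-modules are the
indecomposable $H$-modules together with $P(v^-)$, $P(w)$, the injective modules
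$S(v^-)$ and the projective modules $S(w^+)$. An indecomposable projective
(resp. injective) $H$-module remains projective (resp. injective) over $\Lambda$
if and only if it is not simple.

For $H$-modules $X$ and $N$ and all $j\geq0$, we have
$$\Ext^j_\Lambda(X,N)\cong\Ext^j_H(X,N),\qquad
\Ext^j_\Lambda(X,S(w^+))\cong\Ext^{j-1}_H(X,S(w)),\eqno{(6.1)}$$
where $\Ext^{-1}=0$. The first isomorphism holds since $H$ is convex in
$\Lambda$. The second follows from $0\to S(w^+)\to I(w^+)\to S(w)\to0$ and
$\Hom_\Lambda(X,I(w^+))=0$.

Let $X$ be an indecomposable $H$-module. By (6.1),
$X\in{}^{\bot_{n-1}}\Lambda$ if and only if

(i) $\Ext^j_H(X,P)=0$ for $1\leq j\leq n-1$ and all non-simple indecomposable
projective $H$-modules $P$, and

(ii) $\Ext^j_H(X,S(w))=0$ for $0\leq j\leq n-2$ and all sinks $w$.

\noindent These conditions imply $X\in{}^{\bot_{n-2}}H=\add(H\oplus\D H)$. If
$X$ is projective over $H$, they hold if and only if $X$ is not simple. Let $X$
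be injective and not projective over $H$. Then $\Ext^j_H(X,H)=0$ for
$0\leq j\leq n-2$, and $\Ext^{n-1}_H(X,P)\cong\D\Hom_H(P,\tau_{n-1}X)$ by
Lemma 3.4(1). So (i) and (ii) hold if and only if all composition factors of the
indecomposable projective module $\tau_{n-1}X$ are projective, that is, if and
only if $\tau_{n-1}X$ is simple. By Lemma 6.1, this means that $X$ is not
simple. Altogether, $X\in{}^{\bot_{n-1}}\Lambda$ if and only if $X$ is
projective or injective over $\Lambda$.

The remaining non-projective indecomposable modules are the $S(v^-)$, and
$\Omega S(v^-)=S(v)$. Let $E$ be a non-injective indecomposable projective
$\Lambda$-module. Since $\Ext^j_H(S(v),H)=0$ for $0\leq j\leq n-2$, (6.1) gives
$\Ext^j_\Lambda(S(v),E)=0$ in the same range. So
$S(v^-)\in{}^{\bot_{n-1}}\Lambda$. We conclude that
${}^{\bot_{n-1}}\Lambda=\add(\Lambda\oplus\D\Lambda)$. The construction and the
properties of $H$ used so far, including Lemma 6.1, are left-right symmetric.
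Hence also $(\D\Lambda)^{\bot_{n-1}}=\add(\Lambda\oplus\D\Lambda)$, which proves
the first assertion.

By (6.1), every $H$-module has projective dimension at most $n$ over $\Lambda$,
so $\gldim\Lambda\leq n+1$. Moreover,
$$\Ext^{n+1}_\Lambda(S(v^-),S(w^+))\cong\Ext^{n-1}_H(S(v),S(w))
\cong\D\Hom_H(S(w),\tau_{n-1}S(v)).$$
This is non-zero for some $w$, because the socle of the projective $KQ$-module
$\tau_{n-1}S(v)$ is projective. Thus $\gldim\Lambda=n+1$.

Finally, let $S$ be the top of a non-injective indecomposable projective
$\Lambda$-module. Since $\domdim H=n-2$, (6.1) gives $\Ext^j_\Lambda(J,S)=0$ for
every injective $H$-module $J$ and $0\leq j\leq n-3$. The same holds for
$J=S(v^-)$, whose projective cover is injective and whose syzygy is $S(v)$. So
$\domdim\Lambda\geq n-2$, and Proposition 5.1 gives equality.
\end{pf}

\end{document}
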